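\documentclass{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb}
\newtheorem{atheorem}{Theorem}
\renewcommand{\theatheorem}{\Alph{atheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rS}{\mathrm{S}}
\newcommand{\hS}{\widehat{\mathrm{S}}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\PBr}{\mathrm{PBr}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Hom}{\mathrm{Hom}}

\title{Unstable cohomology of pure braid group Milnor fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Milnor fiber of the braid arrangement maps to the product of the projectivized configuration space and the Milnor fiber of the discriminant. We show that on the isotypic part of a partition $\lambda$, this map is a cohomology isomorphism in degrees at most $\lambda_1-2$, and that this bound is sharp. For every monodromy eigenvalue, this computes the multiplicity of each representation stable family in all but a bounded number of degrees. We also show that the remaining multiplicities are eventually quasi-polynomial.
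\end{abstract}

\maketitle

\section{Introduction}

Let $\Conf_n(\C)$ be the space of ordered $n$-tuples of distinct complex numbers, where $n\geq 2$. This paper concerns the complex cohomology of the Milnor fiber
\[F_n=\Big\{x\in \Conf_n(\C)~\Big|~\prod_{i<j}(x_i-x_j)=1\Big\}.\]
Following Miller--Tosteson \cite{MT}, we study it as a representation of
\[\hS_n=\{(\sigma,m)\in \rS_n\times\Z~|~\mathrm{sgn}\,\sigma=(-1)^m\},\]
where $(\sigma,m)$ permutes the coordinates by $\sigma$ and scales them by $\exp(\frac{2\pi i m}{n(n-1)})$. The central element $(e,2)$ is the monodromy.

For a root of unity $q$, put $\chi_q(\sigma,m)=(-q)^m$. Every irreducible constituent of $H^*(F_n)$ has the form $V_\lambda\otimes\chi_q$, with $V_\lambda$ an irreducible representation of $\rS_n$, and the monodromy acts on it by $q^2$. The only coincidences are $V_\lambda\otimes\chi_q\cong V_{\lambda'}\otimes\chi_{-q}$, where $\lambda'$ is the transpose of $\lambda$. We write
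\[W_{\lambda,q}=\Hom_{\hS_n}(V_\lambda\otimes\chi_q,W),\qquad m^i(\lambda,q)=\dim H^i(F_n)_{\lambda,q}.\]

Settepanella \cite{Se} showed that the monodromy on $H^i(F_n)$ is trivial for $i$ up to about $n/3$, and Miller--Tosteson proved integral representation stability for $i$ up to about $\sqrt{n/3}$. These theorems describe the degrees in which $F_n$ has the same Betti numbers as $U_n=\Conf_n(\C)/\C^*$. The problem of finding the representation in all degrees is studied by Dimca--Lehrer \cite{DL}, who solve it for $n\leq 5$; see also Denham \cite{De}.

One family of multiplicities is classical. Let $\Delta_n=F_n/\mathrm{A}_n$ be the Milnor fiber of the discriminant, so that $H^*(\Delta_n)$ is the part of $H^*(F_n)$ with $\lambda=(n)$. Let $d$ be the order of $q$. We call $(n,q)$ \emph{regular} if $d\geq2$ and $n\equiv 0$ or $1 \bmod d$, and then put
\[c_n=\lfloor n/d\rfloor\,(d-2).\]
By Frenkel \cite{Fr} and De Concini--Procesi--Salvetti \cite{DPS}, $H^*(\Delta_n)$ has a basis with one class for each $q$ such that $(n,q)$ is regular, and this class has degree $c_n$.

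The equivariant map $F_n\to U_n\times\Delta_n$ induces
\[\kappa: H^*(U_n)\otimes H^*(\Delta_n)\to H^*(F_n).\]
Our main result is a K\"unneth theorem for this map.

\begin{atheorem}\label{A}
For every partition $\lambda$ of $n$ and every root of unity $q$, the map $\kappa$ is an isomorphism on $(\lambda,q)$-parts in degrees $i\leq\lambda_1-2$.
\end{atheorem}

In terms of multiplicities, this takes the following form.

\begin{atheorem}\label{B}
Let $i\leq\lambda_1-2$. If $(n,q)$ is regular, then $m^i(\lambda,q)$ is the multiplicity of $V_\lambda$ in $H^{i-c_n}(U_n)$. Otherwise $m^i(\lambda,q)=0$.
\end{atheorem}

The space $U_n$ is homotopy equivalent to $M_{0,n+1}$, whose cohomology was computed equivariantly by Getzler \cite{Ge}, so these numbers are explicit. Recall that representation stability \cite{CF} concerns the partitions $\mu[n]=(n-|\mu|,\mu_1,\mu_2,\dots)$ with $\mu$ fixed. Since $F_n$ has no cohomology above degree $n-2$, Theorem \ref{B} determines the multiplicity of $\mu[n]$ in \emph{all but the top $|\mu|$ degrees}, for all eigenvalues at once. The remaining degrees are governed by a finiteness theorem.

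\begin{atheorem}\label{C}
Fix $\mu$ and a root of unity $q$ of order $d\geq 2$. There is a polynomial $P\in\Z[w,t]$ such that
\[\sum_{n,i} m^i(\mu[n],q)\,w^nt^i=\frac{P(w,t)}{(1-w^dt^{d-2})\prod_{l=1}^{|\mu|}\big(1-(wt)^{ld}\big)}.\]
In particular, for each $e$ the function $n\mapsto m^{n-e}(\mu[n],q)$ is eventually a quasi-polynomial of degree less than $|\mu|$.
\end{atheorem}

Neither the constant nor the slope in Theorem \ref{A} can be improved.

\begin{atheorem}\label{D}
Let $q$ have order $d\geq3$.
\begin{enumerate}
\item Suppose that $d<n$, that $d$ divides $n(n-1)$, and that $(n,q)$ is not regular. Then
\[m^{n-3}\big((n-2,2),q\big)+m^{n-3}\big((n-2,1,1),q\big)\geq\lfloor n/d\rfloor .\]
For one of these two partitions, $\kappa$ is not surjective on the $(\lambda,q)$-part in degree $\lambda_1-1$.
\item Let $j\geq4$ and $n=(j-1)d$. For some $\lambda$ with $\lambda_1\geq n-j$, the map $\kappa$ is not injective on the $(\lambda,q)$-part in some degree $i\leq n-j+2$.
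\end{enumerate}
\end{atheorem}

We do not compute all of $H^*(F_n)$. In degree $i$, Theorem \ref{B} says nothing about partitions whose first row and first column both have length at most $i+1$.

The closest earlier work is that of Ma \cite{Ma}, who proves vanishing lines for braid group homology with twisted coefficients of this kind. From machine computations with the sum of the hook representations, Ma suggests that for orders $p^k$ and $2p^k$ the first nonzero groups are sums of copies of the untwisted stable homology. Theorem \ref{B} establishes such a pattern one partition at a time, for all orders. It does not cover all hooks simultaneously. The case $|\mu|=1$ is closely related to calculations for type $B$ Artin groups by Callegaro--Moroni--Salvetti \cite{CMS} and Hoang \cite{Ho1}.

The proof uses the quantum shuffle model for braid group homology of Ellenberg--Tran--Westerland \cite{ETW}; see also Kapranov--Schechtman \cite{KS}. Its version for a punctured plane is due to Hoang \cite{Ho2}. We get an upper bound by discarding modules of finite injective dimension, an idea familiar from the theory of conformal blocks \cite{BFS}. We get the matching lower bound by showing that the dual of $\kappa$ respects Browder brackets.

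\subsection{Description of the stabilization map}
The stabilization map of \cite{MT} adds one point and preserves homological degree. Ours is different. The group $H_{d-2}(\Br_d;\chi_q)$ is spanned by a single class $z$. Placing a cycle representing $z$ beside a configuration adds $d$ points and raises the degree by $d-2$. Under the isomorphism of Theorem \ref{A}, this corresponds to adding $d$ stationary points in untwisted homology.

\section{Algebraic preliminaries}

Fix a root of unity $q$ of order $d$, and a vector space $V$ with basis $x,v_1,\dots,v_j$. Let $T$ be the tensor algebra on $V$. We call the length $|a|$ of a word its \emph{weight}. Give $T\otimes T$ the product
\[(a\otimes b)(a'\otimes b')=q^{|b||a'|}aa'\otimes bb',\]
and let the coproduct $T\to T\otimes T$ be the algebra map for which $V$ is primitive. In this section we study the cobar complex $\Omega T=\bigoplus_e (T_{>0})^{\otimes e}$.

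\subsection{Comodules over the quantum line}
The subalgebra $C=\C[x]$ is both a subcoalgebra and a quotient coalgebra of $T$. Let $\Gamma$ be its graded dual. By a comodule we mean a weight graded left $C$-comodule that is bounded below and of finite type. We regard it as a $\Gamma$-module, and put
\[h^s(X)=\Ext^s_\Gamma(\C,X).\]
This is the cohomology of the one-sided cobar complex $\Omega C\otimes X$. We write $h^s(X)_n$ for its weight $n$ part.

If $d=1$, then $\Gamma$ is a polynomial ring in one variable and $h^s=0$ for $s\geq2$. If $d\geq2$, then the $q$-Lucas theorem gives $\Gamma=\C[E,D]/(E^d)$, where
\[Ex^m=[m]\,x^{m-1},\qquad Dx^m=\lfloor m/d\rfloor\, x^{m-d},\qquad [m]=1+q+\dots+q^{m-1}.\]

\begin{lemma}\label{periodic}
Let $d\geq2$. Then $h^*(\C)$ has a basis $z^kx^\epsilon\xi^\delta$ with $k\geq0$ and $\epsilon,\delta\in\{0,1\}$, where $x,\xi,z$ have (weight, degree) equal to $(1,1),(d,1),(d,2)$. For any comodule $X$, the $\C[z]$-module $h^*(X)$ is the cohomology of a complex
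\[\C[z]\otimes\C\{1,x,\xi,x\xi\}\otimes X\]
which is natural in $X$. Hence the cone of $z$ has no cohomology above degree $2$, and $z:h^s(X)\to h^{s+2}(X)$ is bijective for $s\geq2$.
\end{lemma}

\begin{proof}
Tensor the $2$-periodic resolution of $\C$ over $\C[E]/(E^d)$ with the Koszul resolution over $\C[D]$. The result is a minimal resolution over $\Gamma$, and $z$ acts by the periodicity operator. The cone of $z$ is quasi-isomorphic to the quotient of the displayed complex by $z$, which lies in degrees $0,1,2$.
\end{proof}

For $d\geq 2$, put $\hat h(X)=h^*(X)[z^{-1}]$. This functor takes short exact sequences to long exact sequences, commutes with increasing unions, and vanishes on cofree comodules. By Lemma \ref{periodic}, $\hat h^s=h^s$ for $s\geq2$.

\subsection{The marked cobar complex}
For a nonempty set $J\subseteq\{1,\dots,j\}$, let $T_J$ be the span of the words that contain $v_a$ once for each $a\in J$ and are otherwise made of $x$'s. It is a $C$-bicomodule. We use the usual iterated $q$-commutators (see e.g.\ \cite{Ro}):
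\[u_0(v)=v,\qquad u_{m+1}(v)=x\,u_m(v)-q^{m+1}u_m(v)\,x.\]
Let $K_J\subset T_J$ be spanned by the products $u_{m_1}(v_{a_1})\cdots u_{m_r}(v_{a_r})$, where $a_1,\dots,a_r$ is any ordering of $J$.

\begin{lemma}\label{cofree}
These products form a basis of $K_J$, and multiplication $K_J\otimes C\to T_J$ is an isomorphism of right comodules. Moreover, $T_J$ is cofree as a left comodule.
\end{lemma}

\begin{proof}
The recursion lets us move each $x$ to the right, so the products times powers of $x$ span $T_J$. In each weight there are as many of these as there are words, so they form a basis. The right coaction $T\to T\otimes C$ is an algebra map, and by induction on $m$ it sends $u_m(v_a)$ to $u_m(v_a)\otimes1$. Therefore multiplication is a map of right comodules. The statement on the left follows by reversing all words.
\end{proof}

Consequently the cotensor product $\Phi_J(X)=T_J\,\square_C\,X$ is an exact functor on comodules that preserves cofree comodules. As a vector space, $\Phi_J(X)$ is naturally isomorphic to $K_J\otimes X$. We write $\Phi$ for this functor when $J$ has one element, and put $X_j=\Phi^j(\C)$.

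Let $\Omega^{(j)}$ be the summand of $\Omega T$ in which each $v_a$ occurs exactly once. Call a tensor factor \emph{marked} if it contains some $v_a$. The differential cannot decrease the number of marked factors, so this number defines a finite filtration. It is preserved by left multiplication by $\Omega C$.

\begin{proposition}\label{filtration}
The associated graded complex of $\Omega^{(j)}$ is a direct sum over ordered partitions $(J_1,\dots,J_r)$ of $\{1,\dots,j\}$. The corresponding summand has degree $e$ cohomology
\[h^{e-r}\big(\Phi_{J_1}\cdots\Phi_{J_r}(\C)\big).\]
If $d\geq2$, then $z:H^e(\Omega^{(j)})\to H^{e+2}(\Omega^{(j)})$ is surjective for $e\geq j+1$.
\end{proposition}

\begin{proof}
Up to a shift by $r$, the summand is the iterated cobar complex
\[\Omega C\otimes T_{J_1}\otimes\Omega C\otimes\cdots\otimes T_{J_r}\otimes\Omega C.\]
Since $T_J$ is cofree on the right, the inclusion $\Phi_J(X)\to T_J\otimes\Omega C\otimes X$ is a quasi-isomorphism of complexes of left comodules. Applying this from right to left gives an $\Omega C$-linear quasi-isomorphism from $\Omega C\otimes\Phi_{J_1}\cdots\Phi_{J_r}(\C)$ to the summand.

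By Lemma \ref{periodic}, the cone of $z$ on this summand has no cohomology above degree $r+2$. Hence the cone of $z$ on $\Omega^{(j)}$ has none above degree $j+2$.
\end{proof}

\subsection{A bound on the periodic part}

\begin{proposition}\label{tate}
Let $d\geq2$. Then $\hat h^s(X_j)_n=0$ unless $n=kd+\epsilon$ with $k\in\Z$ and $\epsilon\in\{0,1\}$. In that case its dimension is at most the coefficient of $t^i$ in $(1+t)/(1-t)^j$, where $i=2k+\epsilon-s-j$.
\end{proposition}

\begin{proof}
We induct on $j$. For $j=0$ this is Lemma \ref{periodic}, since $z^kx^\epsilon\xi^\delta$ has $i=\delta$.

For $j\geq1$ we have $X_j=\Phi^{j-1}(X_1)$. The comodule $X_1$ has the basis $u_m=u_m(v_1)$, with $u_m$ of weight $m+1$. On $T$, the operator $E$ satisfies $E(ab)=E(a)b+q^{|a|}aE(b)$, with $Ex=1$ and $Ev_1=0$. It follows that $Eu_m=b_mu_{m-1}$, where $b_0=0$ and $b_{m+1}=1-q^{2m+2}+qb_m$. Thus
\[Eu_m=[m]\,(1-q^{m+1})\,u_{m-1}.\]
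Truncating by weight gives an increasing filtration of $X_1$ by subcomodules, with quotients
\[L_l=\C\{u_{ld},\dots,u_{ld+d-2}\}\quad\text{and}\quad Q_l=\C\{u_{ld+d-1}\}\qquad(l\geq0).\]
Here $Q_l$ is the trivial comodule in weight $(l+1)d$. On $L_l$, the operator $D$ is zero for weight reasons, and $E$ has a single Jordan block of size $d-1$. So there is an exact sequence
\[0\to L_l\to P_l\to Q_l\to0,\]
where $P_l$ is a weight shift of $\C\{1,x,\dots,x^{d-1}\}$.

Up to this shift, $P_l$ is the kernel of the surjection $D:C\to C$. Since $\Phi^{j-1}$ is exact and preserves cofree comodules, $\hat h(\Phi^{j-1}P_l)=0$. We conclude that
\[\hat h^s(\Phi^{j-1}L_l)_n\cong\hat h^{s-1}(X_{j-1})_{n-(l+1)d},\qquad
\hat h^s(\Phi^{j-1}Q_l)_n\cong\hat h^{s}(X_{j-1})_{n-(l+1)d}.\]
By induction these vanish unless $n\equiv0,1 \bmod d$. For the groups on the right, the index $i$ is replaced by $i-2l$ and $i-2l-1$ respectively. Summing over $l$ multiplies the bound for $j-1$ by $1/(1-t)$.
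\end{proof}

\section{The K\"unneth theorem}

In this section we translate Theorem \ref{A} into a statement about a cap product on braid group homology. We bound the dimension of its source, and then show that it is surjective.

\subsection{The Milnor fiber and the braid group}
We view $\hS_n$-representations as representations of the braid group $\Br_n$, sending each Artin generator to $(\tau,1)$ with $\tau$ its transposition. The map
\[F_n\times\C^*\to\Conf_n(\C)/\rS_n,\qquad (x,w)\mapsto wx,\]
is a Galois covering. Its group is the finite quotient of $\hS_n$ by $(e,n(n-1))$, which acts on $\C^*$ by rotations. So when $q^{n(n-1)}=1$, we have
\begin{equation}\label{cover}
H^*\big(\Br_n;(V_\lambda\otimes\chi_q)^*\big)\cong H^*(F_n)_{\lambda,q}\otimes H^*(\C^*),
\end{equation}
compatibly with cup products. When $q^{n(n-1)}\neq1$ both sides vanish, the left because the full twist acts by a nontrivial scalar.

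Let
\[A=\bigoplus_{n\geq0}H_*(\Br_n;V^{\otimes n}\otimes\chi_q),\]
where braids permute the tensor factors. Juxtaposition of configurations makes $A$ an algebra. We use the following result of Ellenberg--Tran--Westerland \cite[\S4]{ETW}, stated in dual form. Decompose $\Conf_n(\C)/\rS_n$ into Fox--Neuwirth cells by recording the number of points on each occupied vertical line. A cell with $e$ occupied lines has dimension $n+e$. The resulting complex of compactly supported cochains with coefficients in $V^{\otimes n}\otimes\chi_q$ is the weight $n$ part of $\Omega T$, with one tensor factor for each line. By Poincar\'e duality,
\begin{equation}\label{cobar}
H^e(\Omega T)_n\cong H_{n-e}(\Br_n;V^{\otimes n}\otimes\chi_q),
\end{equation}
and concatenation corresponds to juxtaposition up to sign. Changing orientation conventions replaces $q$ by $q^{-1}$, which affects none of our statements.

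Write $n=N+j$. Let $A_{N,m}$ be the part of $A$ of homological degree $m$ in which $x$ occurs $N$ times and each $v_a$ occurs once. Then
\[A_{N,m}=H^{n-m}(\Omega^{(j)})_n=H_m\big(\Br_n;(\Ind_{\rS_N}^{\rS_n}\C)\otimes\chi_q\big)=H_m(\Conf_n(\C)/\rS_N;\chi_q).\]
By Pieri's rule, $V_\lambda$ occurs in $\Ind_{\rS_N}^{\rS_n}\C$ exactly when $\lambda_1\geq N$.

We write $G$ and $G_{N,m}$ for $A$ and $A_{N,m}$ in the untwisted case $q=-1$. By Cohen's theorem \cite{Co}, $G$ is the free Gerstenhaber algebra on $V$. That is, it is the free graded commutative algebra on the free Lie algebra generated by $V$ under the Browder bracket, which has degree $1$. Define integers $p_i$, equal to zero for $i<0$, by
\[\sum_i p_it^i=\frac{1+t}{(1-t)^j}\prod_{r=1}^{j-1}(1+rt).\]

\begin{lemma}\label{untwisted}
If $i\leq N-1$, then $\dim G_{N,i}=p_i$ and multiplication by $x$ is a bijection $G_{N,i}\to G_{N+1,i}$.
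\end{lemma}

\begin{proof}
By Lazard elimination, the free Lie algebra on $V$ is the direct sum of $\C\{x,[x,x]\}$ and the free Lie algebra on the elements $\mathrm{ad}_x^m(v_a)$. So $G$ is the tensor product of $\C[x]$, the exterior algebra on $[x,x]$, and the free Gerstenhaber algebra on these elements. The part of the last factor that is linear in each $v_a$ is
\[H_*(\Conf_j(\C))\otimes\bigotimes_{a=1}^j\C\{\mathrm{ad}_x^m(v_a)~|~m\geq0\}.\]
Thus $\bigoplus_NG_{N,i}$ is a free $\C[x]$-module on $p_i$ generators, and each generator involves $x$ at most $i+1$ times.
\end{proof}

\subsection{An upper bound}
Let $Y_N$ be the fiber of $\Conf_n(\C)/\rS_N\to\Conf_j(\C)$. It is the space of $N$ unordered points in a plane with $j$ punctures.

\begin{lemma}\label{fiber}
We have $H_m(Y_N;\chi_q)\cong h^{N-m}(X_j)_n$.
\end{lemma}

\begin{proof}
The configurations of $j$ points with strictly increasing real parts form a contractible open subset of $\Conf_j(\C)$. Its preimage is homotopy equivalent to $Y_N$, and is an open union of Fox--Neuwirth cells. The compactly supported cochains of the preimage form the summand in Proposition \ref{filtration} indexed by $(\{1\},\dots,\{j\})$. Now apply Poincar\'e duality.
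\end{proof}

\begin{proposition}\label{upper}
Let $m\leq N-2$. If $(n,q)$ is regular, then $\dim A_{N,m}\leq p_{m-c_n}$. Otherwise $A_{N,m}=0$.
\end{proposition}

\begin{proof}
Let $b\leq N-2$, so that $H_b(Y_N;\chi_q)=h^s(X_j)_n$ with $s=N-b\geq2$. If $(n,q)$ is not regular, this vanishes, either because $d=1$ or by Proposition \ref{tate}. If $(n,q)$ is regular and $n=kd+\epsilon$, then $2k+\epsilon-s-j=b-c_n$. So the dimension is at most the coefficient of $t^{b-c_n}$ in $(1+t)/(1-t)^j$.

The space $\Conf_j(\C)$ is an iterated fibration whose fibers are homotopy equivalent to wedges of $0,1,\dots,j-1$ circles. Hence, for any local system $W$, the Poincar\'e polynomial of $H_*(\Conf_j(\C);W)$ is bounded coefficientwise by $\dim W\cdot\prod_{r<j}(1+rt)$. The claim follows from the Serre spectral sequence.
\end{proof}

\subsection{The cap product}
In this subsection $d\geq2$. Let $n=kd+\epsilon$ with $\epsilon\in\{0,1\}$. By Lemma \ref{periodic} and \eqref{cobar}, $H_*(\Br_n;\chi_q)$ vanishes below degree $c_n$, and in that degree it is spanned by $z^kx^\epsilon$. Let $\theta_n\in H^{c_n}(\Br_n;\chi_q^*)$ be the dual class. For $n\geq2$, it corresponds under \eqref{cover} to a generator of $H^*(\Delta_n)_{(n),q}$.

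Cap product with $\theta_n$ defines maps
\[\rho:H_m(\Br_n;W\otimes\chi_q)\to H_{m-c_n}(\Br_n;W)\]
which are natural in the $\rS_n$-representation $W$. In particular, $\rho$ maps $A$ to $G$ in weights congruent to $0$ or $1$ modulo $d$. We have $\rho(z)=x^d$ and $\rho(x)=x$.

\begin{lemma}\label{multiplicative}
Let $\alpha,\beta\in A$ be homogeneous, of weights $a\equiv0$ and $b\equiv0$ or $1 \bmod d$. Then $\rho(\alpha\beta)=\pm\rho(\alpha)\rho(\beta)$, and $[\rho(\alpha),\rho(\beta)]$ lies in the image of $\rho$.
\end{lemma}

\begin{proof}
Consider the cabling homomorphism
\[\gamma:\PBr_2\times\Br_a\times\Br_b\to\Br_{a+b},\]
where $\PBr_2\cong\Z$ is the pure braid group. Its generator acts trivially on $V^{\otimes(a+b)}$, and acts on $\chi_q$ by $(-q)^{2ab}=1$. So for $\eta\in H_*(\PBr_2)$ we may form $\gamma_*(\eta\times\alpha\times\beta)\in A$. The generator $\eta$ of $H_0$ gives the product. In $G$, the generator of $H_1$ gives the bracket up to sign.

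Since $c_{a+b}=c_a+c_b$, the class $\gamma^*\theta_{a+b}$ lies in the lowest nonzero cohomology group of the source of $\gamma$. This group is spanned by $1\times\theta_a\times\theta_b$, and our normalization gives $\gamma^*\theta_{a+b}=\pm\,1\times\theta_a\times\theta_b$. By the projection formula,
\[\rho\,\gamma_*(\eta\times\alpha\times\beta)=\pm\gamma_*\big(\eta\times\rho(\alpha)\times\rho(\beta)\big).\qedhere\]
\end{proof}

\begin{proposition}\label{onto}
If $g\in G$ has weight congruent to $0$ or $1$ modulo $d$, then $x^{ld}g$ lies in the image of $\rho$ for all large $l$.
\end{proposition}

\begin{proof}
The element $x$ is not a zero divisor in $G$, and the bracket extends to $G[x^{-1}]$ by the Leibniz rule. Let $S\subset G[x^{-1}]$ be obtained by taking the image of $\rho$ in weights divisible by $d$ and inverting $x^d$. By Lemma \ref{multiplicative}, $S$ is closed under products and brackets. By naturality in $V$, it contains $v^d$ for every $v\in V$, and therefore contains each $x^{d-1}v_a$.

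The algebra $S'=\sum_{r\in\Z}x^rS$ thus contains $x^{\pm1}$ and every $v_a$. For $f\in S$ we have
\[[x,f]=\tfrac1d\,x^{1-d}\,[x^d,f],\qquad [x,x]=\tfrac1{d^2}\,x^{2-2d}\,[x^d,x^d].\]
By the Leibniz rule, $S'$ is closed under brackets. Since $V$ generates $G$ as a Gerstenhaber algebra, $S'=G[x^{-1}]$. Comparing weights, the parts of $G[x^{-1}]$ in weights congruent to $0$ and $1$ are $S$ and $Sx$. The claim follows from Lemma \ref{multiplicative}.
\end{proof}

\subsection{Proof of the K\"unneth theorem}

\begin{theorem}\label{main}
Let $(n,q)$ be regular and $n=N+j$. Then $\rho:A_{N,m}\to G_{N,m-c_n}$ is an isomorphism for $m\leq N-2$.
\end{theorem}

\begin{proof}
Put $i=m-c_n$. By Lemma \ref{multiplicative}, the following square commutes up to sign:
\[\begin{array}{ccc}
A_{N,m}&\xrightarrow{\ z^l\ }&A_{N+ld,\,m+l(d-2)}\\[2pt]
\big\downarrow{\scriptstyle\rho}&&\big\downarrow{\scriptstyle\rho}\\[2pt]
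G_{N,i}&\xrightarrow{\ x^{ld}\ }&G_{N+ld,\,i}.
\end{array}\]
The top map is surjective by Proposition \ref{filtration}, since $n-m\geq j+2$. The bottom map is bijective by Lemma \ref{untwisted}. Applying Proposition \ref{onto} to a basis of $G_{N,i}$ shows that the right map is surjective for large $l$. Hence the left map is surjective. Its target has dimension $p_i$ by Lemma \ref{untwisted}, and its source has dimension at most $p_i$ by Proposition \ref{upper}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{A} and \ref{B}]
Take $N=\lambda_1$, so that $V_\lambda$ is a summand of $\Ind_{\rS_N}^{\rS_n}\C$, and let $i\leq\lambda_1-2$. Write $H^*(U_n)_\lambda$ for $\Hom_{\rS_n}(V_\lambda,H^*(U_n))$. Since $U_n$ is the quotient of $F_n$ by the monodromy, this equals $H^*(F_n)_{\lambda,-1}$.

If $(n,q)$ is not regular, Proposition \ref{upper} and \eqref{cover} give $H^i(F_n)_{\lambda,q}=0$. If it is regular, then under \eqref{cover} the dual of $\rho$ is the tensor product of the identity of $H^*(\C^*)$ with the cup product
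\begin{equation}\label{cup}
\theta_n\cup-:H^{*-c_n}(U_n)_\lambda\to H^*(F_n)_{\lambda,q}.
\end{equation}
By Theorem \ref{main}, the map \eqref{cup} is an isomorphism in degree $i$. This proves Theorem \ref{B}.

The $(\lambda,q)$-part of the source of $\kappa$ is
\begin{equation}\label{source}
\big(H^*(U_n)_\lambda\otimes H^*(\Delta_n)_{(n),q}\big)\ \oplus\ \big(H^*(U_n)_{\lambda'}\otimes H^*(\Delta_n)_{(n),-q}\big).
\end{equation}
The first summand is zero unless $(n,q)$ is regular, and then $\kappa$ restricts to \eqref{cup} on it. We have $H^*(U_n)_{\lambda'}=H^*(F_n)_{\lambda,1}$, and $(n,1)$ is not regular. So the second summand vanishes in degree $i$ by Theorem \ref{B}. This proves Theorem \ref{A}.
\end{proof}

\section{Calculations in the top degrees}

In this section $d\geq 2$. We study the degrees that Theorem \ref{A} leaves out.

\subsection{Finite generation}
Besides $z$, there is a second kind of stabilization map, which adds $d$ points near a marked point.

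\begin{proposition}\label{finite}
The space $H^*(\Omega^{(j)})=\bigoplus_{N,m}A_{N,m}$ is a finitely generated $\rS_j$-equivariant module over a polynomial ring $\C[z,\phi_1,\dots,\phi_j]$. The group $\rS_j$ permutes the $\phi_a$, and each $\phi_a$ raises both weight and homological degree by $d$.
\end{proposition}

\begin{proof}
Let $\mathsf L$ and $\mathsf R$ be left and right multiplication by $x$. Then $u_m(v)=\prod_{l=1}^m(\mathsf L-q^l\mathsf R)\,v$, so
\[u_d(v)=x^dv-vx^d.\]
This element is primitive, because $x^d$ is primitive and $q^d=1$. Let $\phi_a$ be the algebra endomorphism of $T$ that sends $v_a$ to $u_d(v_a)$ and fixes the other generators. The product on $T\otimes T$ depends only on weights modulo $d$, so $\phi_a$ is also a coalgebra map. It sends $u_m(v_a)$ to $u_{m+d}(v_a)$.

The $\phi_a$ act on the filtered complex $\Omega^{(j)}$, commuting with each other and with left multiplication by $\Omega C$. By Lemma \ref{cofree},
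\[\Phi_{J_1}\cdots\Phi_{J_r}(\C)\cong K_{J_1}\otimes\dots\otimes K_{J_r}\]
is free of finite rank over $\C[\phi_1,\dots,\phi_j]$. By Lemma \ref{periodic} and Proposition \ref{filtration}, each filtration quotient has finitely generated cohomology over $\C[z,\phi_1,\dots,\phi_j]$. The claim follows because this ring is noetherian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
For a partition $\nu$ of $j$, put $I(\nu)_n=\Ind_{\rS_j\times\rS_{n-j}}^{\rS_n}(V_\nu\boxtimes\C)$. The multiplicity space of $V_\nu$ in $H^*(\Omega^{(j)})$ is $\bigoplus_nH_*(\Br_n;I(\nu)_n\otimes\chi_q)$. By Proposition \ref{finite}, it is finitely generated over the polynomial ring in $z$ and the elementary symmetric functions of the $\phi_a$. So for $j\leq|\mu|$, its Hilbert series becomes a polynomial after multiplication by the stated denominator.

By Pieri's rule, for large $n$ the class of $V_{\mu[n]}$ is a fixed integer combination of the $I(\nu)_n$ with $|\nu|\leq|\mu|$. By \eqref{cover}, the product of $1+t$, the denominator, and the series in the theorem is therefore a polynomial. The coefficient of each $w^n$ in that series is a polynomial in $t$, so the factor $1+t$ can be dropped.

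For the last statement, substitute $y=wt$. The denominator becomes $(1-y^dt^{-2})\prod_l(1-y^{ld})$, so the coefficient of $t^{-e}$ is a polynomial in $y$ divided by $\prod_{l=1}^{|\mu|}(1-y^{ld})$.
\end{proof}

\subsection{Sharpness of the range}

\begin{proof}[Proof of Theorem \ref{D}(1)]
Take $j=2$, and write $n=n_0+kd$ with $2\leq n_0\leq d-1$. By Proposition \ref{tate}, $h^s(X_2)$ vanishes for $s\geq2$ in weights congruent to $n$. The Hilbert series of $X_2$ is $w^2/(1-w)^2$, and the graded Euler characteristic of $\Omega C$ is $1-w$. Therefore
\[\dim h^0(X_2)_{n'}-\dim h^1(X_2)_{n'}=1\qquad\text{for } n'=n_0,\ n.\]
In particular $h^0(X_2)_{n_0}\neq0$. As $h^0(X_2)$ is a submodule of the free $\C[\phi_1,\phi_2]$-module $X_2$, we get $\dim h^0(X_2)_n\geq k+1$. Hence $\dim h^1(X_2)_n\geq k$.

The action of the affine group gives $\Conf_n(\C)/\rS_{n-2}\cong\Conf_2(\C)\times Y_{n-2}$. The local system $\chi_q$ is trivial on the first factor, since $q^{n(n-1)}=1$. By Lemma \ref{fiber} and \eqref{cover},
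\[\dim\Hom_{\hS_n}\big((\Ind_{\rS_{n-2}}^{\rS_n}\C)\otimes\chi_q,\,H^{n-3}(F_n)\big)=\dim h^1(X_2)_n\geq k.\]
The induced representation is $V_{(n)}\oplus V_{(n-1,1)}^{\oplus2}\oplus V_{(n-2,2)}\oplus V_{(n-2,1,1)}$. The first two partitions contribute nothing by Theorem \ref{B}, which proves the inequality.

For the last two partitions, the first summand of \eqref{source} is zero. The second vanishes in degree $n-3$, because $H^*(U_n)_{\lambda'}$ vanishes below degree $n-3$ and $H^0(\Delta_n)_{(n),-q}=0$. So $\kappa$ is not surjective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(2)]
We have $A=\Ext_{T^*}(\C,\C)$, where the graded dual $T^*$ is the quantum shuffle algebra. Write $\langle a\rangle$ for the basis element dual to a word $a$. Since $[d]=0$, and the $q$-binomial coefficients $\binom{d-1+m}{m}_q$ vanish for $1\leq m\leq d-1$, we have
\begin{align*}
\langle x\rangle\langle x^{d-1}v_a\rangle&=\langle x^{d-1}v_ax\rangle=\langle x^{d-1}v_a\rangle\langle x\rangle,\\
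\langle x^{d-1}v_a\rangle\langle x^{d-1}v_b\rangle&=\langle x^{d-1}v_ax^{d-1}v_b\rangle+\langle x^{d-1}v_bx^{d-1}v_a\rangle.
\end{align*}
So $E\mapsto\langle x\rangle$ and $W_a\mapsto\langle x^{d-1}v_a\rangle$ define an algebra map $\C[E,W_1,\dots,W_j]/(E^d)\to T^*$. It induces a multigraded ring map
\[\pi:A\to\Ext_{\C[E]/(E^d)}(\C,\C)\otimes\Lambda(\eta_1,\dots,\eta_j),\]
where $\eta_a$ is dual to $W_a$.

The element $\sum_mx^mv_ax^{d-1-m}$ of $T$ is primitive, being a polarization of $v\mapsto v^d$. Let $\xi_a\in H^1(\Omega T)$ be its class. Then $\pi(\xi_a)=\eta_a$ and $\pi(z)$ is the periodicity class, so $\pi(z\xi_1\cdots\xi_j)\neq0$. On the other hand, $\pi$ vanishes on $H^e(\Omega^{(j)})$ for $e<j$, because the corresponding part of its target is zero.

Put $N=n-j$. Then $c_n+j=N+2$, and our hypotheses give $N\geq j+1$. The class $\rho(\xi_1\cdots\xi_j)$ lies in $G_{N+d,j}$, so by Lemma \ref{untwisted} it equals $x^dg$ for some $g\in G_{N,j}$.

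Suppose that $g=\rho(\alpha)$ with $\alpha\in A_{N,N+2}=H^{j-2}(\Omega^{(j)})_n$. Then $z^2\alpha$ and $z\xi_1\cdots\xi_j$ have the same image under $\rho$ up to sign. Both lie in $H^{j+2}(\Omega^{(j)})$, where $\rho$ is injective by Theorem \ref{main}. Hence $z^2\alpha=\pm z\xi_1\cdots\xi_j$. This is impossible, since $\pi(\alpha)=0$.

So $\rho:A_{N,N+2}\to G_{N,j}$ is not surjective. Dually, for some $\lambda$ with $\lambda_1\geq N$, the map \eqref{cup} is not injective in degree $N+1$ or $N+2$.
\end{proof}

\end{document}
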